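\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{natbib}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\O{\mathcal{O}}
\def\P{\mathcal{P}}
\def\R{\mathcal{R}}
\def\U{\mathcal{U}}
\def\Ex{\mathbb{E}}
\def\OPT{\mathrm{opt}}

\title{A Simple Moat-Growing Framework for Covering Disjointness-Compliable Set Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Covering a disjointness-compliable set family by edges is a common generalization of several network design problems.
Zhao and Xiao recently showed that an $\alpha$-approximation for a local tree problem with one deficient class yields a $(1+\varepsilon)(\sqrt2+\sqrt\alpha)^2$-approximation for the covering problem.
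Their proof combines a Steiner forest rounding, Gomory--Hu trees, the ellipsoid method, and a search over budgets.
We replace these four ingredients by one moat-growing process, in which each moat buys its local tree with probability proportional to its growth.
The analysis consists of two short counting arguments and one calculation, and Carath\'eodory's theorem makes the algorithm deterministic.
The proof also removes the factor $1+\varepsilon$: we obtain a deterministic polynomial-time $(\sqrt2+\sqrt\alpha)^2$-approximation.
\end{abstract}

\section{Introduction}\label{sec:introduction}
In network design, we buy links so that every site receives the service it needs.
A customer may have to reach enough supply, or a server may have to reach enough clients.
A purchased link is available to all sites, so the requirements interact and cannot simply be handled one by one.

Often, a good algorithm is known when only one site has a requirement.
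It is then natural to ask how much of its guarantee survives when many sites have requirements.
\citet{ZX26} proved that only a constant factor is lost for a broad class of problems, described by families of vertex sets.
We give a simpler proof of their theorem.

\subsection{Set-Family Covering}\label{sec:intro-definitions}
The input consists of an undirected graph $G=(V,E)$, edge costs $c\geq0$, and a family $\F$ of nonempty subsets of $V$, given by a membership test.
Sets in $\F$ are \emph{deficient}, and all other subsets of $V$ are \emph{feasible}.
A \emph{cover} is an edge set that contains, for each deficient set $S$, an edge with exactly one end in $S$.
The family is \emph{disjointness-compliable} if every union of pairwise disjoint feasible sets is feasible.
The disjointness-compliable family covering problem (DCFC) asks for a cheapest cover of such a family.

\subsection{Applications and Related Work}\label{sec:related}
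We recall the special cases and results closest to our work.

\paragraph{Steiner Forest.}
Moat growing was developed by \citet{AKR95} for Steiner forest and by \citet{GW95} for more general forest problems.
It gives ratio $2$ for the DCFC when $\F$ is also closed under complementation.

\paragraph{Quota Tree.}
The rooted quota-tree problem asks for a cheapest tree through a given root whose vertices, which carry nonnegative prizes, reach a given total prize.
\citet{Garg05} obtained ratio $2$ for unit prizes, which is the $k$-MST problem.
For general prizes, \citet{FSS25} proved ratio $2+\varepsilon$, and \citet{GHKS23} derived ratio $2$ from Garg's algorithm.

\paragraph{Point-to-Point Connection.}
In generalized point-to-point connection (GP2P), vertices carry integer charges, and no component of the solution may have negative total charge.
Logarithmic ratios were obtained by \citet{EKS05}, \citet{HKKN16}, and \citet{FSS25}.

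\paragraph{Multiroot Problems.}
In multiroot quota tree (MRQT), the component of each root must collect the quota of that root.
In multiroot covering Steiner, the component of each root must contain a prescribed number of vertices from each of that root's groups.
For covering Steiner with one root, \citet{GS06} gave a randomized $\O(\rho)$-approximation, where $\rho=\log|V|\log g\log h$ for $g$ groups of size at most $h$.

\paragraph{DCFC.}
\citet{NV25} reduced the DCFC to a problem with one deficient vertex, at the loss of a logarithmic factor.
\citet{ZX26} introduced a related local problem and turned any $\alpha$-approximation for it into a $(1+\varepsilon)(\sqrt2+\sqrt\alpha)^2$-approximation for the DCFC.
This gave the first constant ratio, $8+\varepsilon$, for the GP2P and the MRQT.
Their algorithm takes a fractional edge vector, groups deficient vertices by minimum cuts, connects the groups by a Steiner forest, and extracts local regions from Gomory--Hu trees.
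The outcome is a cover or a violated inequality.
The ellipsoid method, run for a sequence of budgets, supplies a vector for which a cover is returned.

\subsection{Our Results}\label{sec:results}
We prove the theorem of \citet{ZX26} under the same hypotheses, with a deterministic algorithm and with ratio $(\sqrt2+\sqrt\alpha)^2$ (Theorem~\ref{thm:framework}).
The proof needs no fractional solution, minimum cut, separation oracle, or budget search.
The randomized version of our algorithm is a single pass of moat growing with fewer than $|V|$ local calls.
The deterministic version uses one outside fact, the constructive form of Carath\'eodory's theorem.
All applications of \citet{ZX26} follow (Theorems~\ref{thm:quota} and~\ref{thm:covering-steiner}).

\subsection{Overview of Our Approach}\label{sec:overview}
We grow moats around deficient classes of vertices.
When two growing moats meet, we connect and merge their deficient classes.
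A moat therefore never holds more than one deficient class, and any growing moat whose vertex set is feasible is an instance of the local problem.
If such a moat grows by $\Delta$ and its local tree costs $a$, we buy the tree with probability $\lambda\Delta/a$, where $\lambda$ is a parameter.
The purchase stops the growth of that moat.

Let $Y$ be the total growth.
The connections cost at most $2Y$, and the local trees cost at most $\lambda\Ex[Y]$ in expectation.
To bound $Y$, fix an optimal cover, of cost $\OPT$.
The moats crossed by this cover grow by at most $\OPT$ in total.
The trees bought in the other moats cost at most $\alpha\,\OPT$, so the expected growth of those moats is at most $(\alpha/\lambda)\OPT$.
The ratio is thus $(2+\lambda)(1+\alpha/\lambda)$, which equals $(\sqrt2+\sqrt\alpha)^2$ at $\lambda=\sqrt{2\alpha}$.
This argument uses randomness only through $|E|+1$ linear equations, so it suffices to follow $|E|+2$ runs that preserve them.

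Several ingredients come from earlier work.
Lemma~\ref{lem:paths} is the degree argument of \citet{GW95}.
The classes, the local problem, and the inequality in Lemma~\ref{lem:trees} are due to \citet{ZX26}; we prove the inequality directly, using the fact that moats are nested or disjoint.
Buying with probability inversely proportional to the price is familiar from \citet{Pitt85} and \citet{Meyerson01}.
Derandomization by keeping a small distribution over states follows \citet{BF18}.
Our contribution is to combine random purchases with moat growing, which makes the search for a fractional vector and for suitable regions unnecessary.

Section~\ref{sec:framework} states the theorem, Section~\ref{sec:analysis} proves it, and Section~\ref{sec:applications} gives the applications.

\section{Preliminaries}\label{sec:framework}
Let $n=|V|$ and $m=|E|$.
All input numbers are rational, and approximation algorithms run in polynomial time.
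We write $\delta(S)$ for the set of edges leaving $S\subseteq V$.
For $F\subseteq E$, we write $c(F)$ for its cost, $\chi_F\in\{0,1\}^E$ for its indicator vector, and $F[S]$ for its edges with both ends in $S$.

\subsection{Set Families and Feasible Components}\label{sec:components}
Let $\A=2^V\setminus\F$ be the family of feasible sets.
We use the following observation of \citet{GW95}.

\begin{lemma}\label{lem:components}
An edge set $F$ is a cover if and only if all components of $(V,F)$ are feasible.
\end{lemma}
\begin{proof}
The sets $S$ with $F\cap\delta(S)=\emptyset$ are exactly the unions of components.
Since $\F$ is disjointness-compliable, all these unions are feasible if and only if all components are.
\end{proof}

We assume that a cover exists and treat each component of $G$ on its own.
We also buy and contract all edges of cost zero, which is harmless because a superset of a cover is a cover.
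Thus, $G$ is connected, $V$ is feasible, and all costs are positive.

\subsection{The Local Problem}\label{sec:local}
Consider a partition $\P$ of $V$, whose parts are called \emph{classes}.
Let $c_\P(B,B')$ be the distance between classes $B$ and $B'$ in the graph obtained from $G$ by contracting every class.
An instance of the \emph{local problem} consists of $\P$ and a feasible set $S$ that is a union of classes, exactly one of which, $A$, is deficient.
A solution is a tree whose nodes are classes inside $S$, include $A$, and have a feasible union.
The objective is to minimize the total $c_\P$-cost of its edges.

This is the local problem of \citet[Section~2.2]{ZX26}.
They first pass to the metric completion of $G$, which does not change $c_\P$.
Every solution has at least one edge and hence positive cost.

\subsection{The Framework Theorem}\label{sec:framework-theorem}
\begin{theorem}\label{thm:framework}
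Let $\F$ be a disjointness-compliable family with a polynomial-time membership test, and let $\alpha\geq1$ be rational.
Given an $\alpha$-approximation for the local problem, we can compute a cover of cost at most $(\sqrt2+\sqrt\alpha)^2\OPT$ in deterministic polynomial time, using $\O(nm)$ local calls.
\end{theorem}

If $\alpha$ is irrational, we replace it by a rational number in $[\alpha,(1+\varepsilon)\alpha]$.
Hence, Theorem~\ref{thm:framework} implies Theorem~1 of \citet{ZX26} for every $\alpha$.

\section{The Moat-Growing Framework}\label{sec:analysis}
We first analyze the randomized process in Algorithm~\ref{alg:moats} and then remove its randomness.
Throughout, we set $\lambda=\lceil n\sqrt{2\alpha}\,\rceil/n$, so that
\begin{equation}\label{eq:lambda}
\sqrt{2\alpha}\leq\lambda\leq\sqrt{2\alpha}+1/n.
\end{equation}

\subsection{Classes and Moats}\label{sec:moats}
The algorithm keeps a set $H$ of purchased edges, a partition $\P$ into classes, and an auxiliary forest $J$.
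The vertex sets of the components of $(V,J)$ are the \emph{moats}.
A moat is \emph{active} if it contains a deficient class; its own vertex set may nevertheless be feasible.
The \emph{growth} $y_S$ of each set $S$ is initially zero, and we maintain
\begin{equation}\label{eq:packing}
\sum_{S:\,e\in\delta(S)}y_S\leq c(e)\qquad\text{for every }e\in E.
\end{equation}
An edge is \emph{tight} if its inequality holds with equality.
Ties in the algorithm are broken by a fixed rule.

\begin{algorithm}[ht]
\small
\caption{Moat growing with random purchases}
\label{alg:moats}
\textbf{Input:} An instance of the DCFC and a local algorithm.\\
\textbf{Output:} A cover $H$.
\begin{algorithmic}[1]
\State Set $H=J=\emptyset$ and $y=0$, and let $\P$ consist of all singletons.
\While{some moat is active}
\State Let $\R$ be the set of moats that are both active and feasible.
\State For each $S\in\R$ not seen before, compute a local tree $T_S$ for $(\P,S)$.
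\Statex \hspace{\algorithmicindent}Store its cost $a_S$ and shortest paths realizing its edges.
\State Take the largest $\Delta$ such that $\sum_{S\in\R}\lambda\Delta/a_S\leq1$ and the next line preserves \eqref{eq:packing}.
\State Add $\Delta$ to $y_S$ for every active moat $S$.
\State Make exactly one of the following moves.
\Statex \hspace{3em}\textsc{Buy}$(S)$, with probability $\lambda\Delta/a_S$ for each $S\in\R$:
\Statex \hspace{4.5em}Add the stored paths of $T_S$ to $H$ and merge the classes of $T_S$.
\Statex \hspace{3em}\textsc{Join}, with the remaining probability:
\Statex \hspace{4.5em}Add to $J$ a tight edge leaving an active moat. If it joins two active moats,
\Statex \hspace{4.5em}add to $H$ a path in $J$ between their deficient classes and merge these two classes.
\EndWhile
\State \Return $H$.
\end{algorithmic}
\end{algorithm}

A \emph{step} is one iteration of the loop.
A \emph{run} is any possible sequence of steps from the initial state, and it is \emph{complete} if it leaves no active moat.

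\begin{lemma}\label{lem:run}
Algorithm~\ref{alg:moats} is well defined.
Every run has at most $2n$ steps, and every complete run produces a cover.
\end{lemma}
\begin{proof}
Both moves preserve three properties: each moat is a union of classes, each moat contains at most one deficient class, and each class lies in one component of $(V,H)$.
In particular, every $S\in\R$ defines a local instance.
The classes inside $S$ do not change while $S$ remains an active moat, so the stored tree remains usable.

The value $\Delta$ is finite, because an active moat either has a leaving edge or equals $V$ and belongs to $\R$.
If \textsc{Join} has positive probability, then $\Delta$ was limited by \eqref{eq:packing}, so some edge leaving an active moat is tight.

Each move decreases the number of moats plus the number of deficient classes, which starts at no more than $2n$.
At the end, each component of $(V,H)$ is a union of feasible classes, so $H$ is a cover by Lemma~\ref{lem:components}.
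\end{proof}

For a run, let $Y=\sum_Sy_S$, let $\B$ be the family of moats $S$ for which \textsc{Buy}$(S)$ occurred, and let $J'\subseteq J$ be the union of the paths purchased by \textsc{Join}.
Then
\begin{equation}\label{eq:cost}
c(H)\leq c(J')+\sum_{S\in\B}a_S.
\end{equation}
The next two lemmas hold for every complete run, regardless of the random choices.

\subsection{Bounding the Cost of the Connecting Paths}\label{sec:paths}
\begin{lemma}\label{lem:paths}
Every complete run satisfies $c(J')\leq(2-2/n)Y$.
\end{lemma}
\begin{proof}
The edges of $J$ are tight, so $c(J')=\sum_Sy_S|J'\cap\delta(S)|$.
Fix a step that starts with $k\geq1$ active moats.
Since $2k-2\leq(2-2/n)k$, it suffices to show that
\begin{equation}\label{eq:degree}
\sum_{S\text{ active}}|J'\cap\delta(S)|\leq2k-2.
\end{equation}
The moats at the start of this step span subtrees of the final forest $J$.
After contracting them, the edges of $J'$ between different moats form a forest, in which $S$ has degree $|J'\cap\delta(S)|$.

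We claim that an inactive moat $S$ is not a leaf.
A feasible class is only ever merged into a feasible class, so no vertex of $S$ belongs to a deficient class from now on.
A connecting path that uses $\delta(S)$ is purchased in this step or later, and its ends lie in classes that are deficient at that time.
Both ends are therefore outside $S$, and the path uses at least two edges of $\delta(S)$.

Discard the isolated nodes.
If nothing remains, \eqref{eq:degree} is immediate.
Otherwise, let $\ell$ be the number of remaining inactive nodes.
The total degree is at most $2(k+\ell)-2$, of which the inactive nodes account for at least $2\ell$.
This proves \eqref{eq:degree}.
\end{proof}

\subsection{Bounding the Cost of the Local Trees}\label{sec:trees}
Fix an optimal cover $F$, and let $u(S)=1-|F\cap\delta(S)|$.
Thus, $u(S)=1$ if $S$ is a union of components of $(V,F)$, and $u(S)\leq0$ otherwise.

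\begin{lemma}\label{lem:trees}
Every complete run satisfies $\sum_{S\in\B}a_Su(S)\leq\alpha\,\OPT$.
\end{lemma}
\begin{proof}
Let $\U=\{S\in\B:u(S)=1\}$.
Since moats only merge, any two members of $\U$ are nested or disjoint.
For $S\in\U$, let $S_1,\dots,S_q$ be the maximal members of $\U$ properly contained in $S$, and let $Z_S=S\setminus(S_1\cup\dots\cup S_q)$.
The sets $Z_S$ are pairwise disjoint, and each is a union of components of $(V,F)$.
It suffices to prove that $a_S\leq\alpha\,c(F[Z_S])$.

Consider the classes at the time $T_S$ is computed.
Let $K\subseteq S$ be the union of the classes reachable from the deficient class of $S$ along edges of $F[Z_S]$.
The set $K\cap Z_S$ is a union of components of $(V,F)$, and these are feasible.
Each $S_j$ was partitioned into feasible classes just after \textsc{Buy}$(S_j)$, which preceded the formation of $S$.
Since classes only merge, $K\cap S_j$ is a union of some of those feasible classes.
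Hence, $K$ is a disjoint union of feasible sets and is feasible.

The edges of $F[Z_S]$ connect the classes in $K$, so they give a local solution of cost at most $c(F[Z_S])$.
The guarantee of the local algorithm completes the proof.
\end{proof}

\subsection{Balanced Distributions}\label{sec:balance}
We now isolate the one property of the random choices that the analysis needs.
For $S\subseteq V$, let $v_S=(1,\chi_{\delta(S)})\in\mathbb{Q}^{m+1}$.
The \emph{balance} of a run, complete or not, is the vector
\[
\beta=\sum_{S\in\B}a_Sv_S-\lambda\sum_{S\in\A}y_Sv_S.
\]
In one step, each $S\in\R$ contributes $-\lambda\Delta v_S$ through its growth and $a_Sv_S$ with probability $\lambda\Delta/a_S$.
No other set contributes.
Thus, for every incomplete run,
\begin{equation}\label{eq:step}
\Ex[\,\text{balance after one more step}\,]=\text{current balance}.
\end{equation}
We call a probability distribution on runs \emph{balanced} if $\Ex[\beta]=0$.

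\begin{lemma}\label{lem:balanced}
Every balanced distribution on complete runs satisfies $\Ex[c(H)]\leq(\sqrt2+\sqrt\alpha)^2\OPT$.
\end{lemma}
\begin{proof}
Taking the first coordinate of $\Ex[\beta]=0$, and then its inner product with $(1,-\chi_F)$, gives
\begin{align}
\Ex\Big[\sum_{S\in\B}a_S\Big]&=\lambda\,\Ex\Big[\sum_{S\in\A}y_S\Big]\leq\lambda\,\Ex[Y],\label{eq:first}\\
\lambda\,\Ex\Big[\sum_{S\in\A}y_Su(S)\Big]&=\Ex\Big[\sum_{S\in\B}a_Su(S)\Big]\leq\alpha\,\OPT,\label{eq:second}
\end{align}
where the last inequality is Lemma~\ref{lem:trees}.
By \eqref{eq:packing}, and since $u(S)\leq0$ for deficient $S$, every run satisfies
\[
Y=\sum_Sy_S|F\cap\delta(S)|+\sum_Sy_Su(S)\leq\OPT+\sum_{S\in\A}y_Su(S).
\]
Hence, \eqref{eq:second} gives $\Ex[Y]\leq(1+\alpha/\lambda)\OPT$.
Combining this with \eqref{eq:cost}, Lemma~\ref{lem:paths}, \eqref{eq:first}, and \eqref{eq:lambda}, we obtain
\[
\Ex[c(H)]\leq\Big(2-\frac2n+\lambda\Big)\Ex[Y]
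\leq\big(2+\sqrt{2\alpha}\big)\Big(1+\frac{\alpha}{\sqrt{2\alpha}}\Big)\OPT
=(\sqrt2+\sqrt\alpha)^2\OPT.\qedhere
\]
\end{proof}

The initial balance is zero, so \eqref{eq:step} shows that Algorithm~\ref{alg:moats} itself produces a balanced distribution.
It therefore attains the claimed ratio in expectation.
It makes at most $n-1$ local calls, since only \textsc{Join} creates a new member of $\R$.

\subsection{Finding a Small Balanced Distribution}\label{sec:deterministic}
We use Carath\'eodory's theorem in the following form~\citep[see][]{Schrijver86}.
If an explicit rational system of $d$ linear equations has a nonnegative solution, then a basic nonnegative solution can be found in polynomial time, and it has at most $d$ nonzero coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:framework}]
We keep a list of at most $m+2$ runs that supports a balanced distribution, starting with the empty run.
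In each round, we replace every incomplete run by its at most $n+1$ extensions by one step.
By \eqref{eq:step}, the new list again supports a balanced distribution.
That is, if $\beta_r$ denotes the balance of run $r$, the system
\[
\sum_rp_r=1,\qquad\sum_rp_r\beta_r=0,\qquad p\geq0
\]
has a solution.
It has $m+2$ equations.
We compute a basic solution and keep only the runs with $p_r>0$.
After $2n$ rounds, all runs in the list are complete, and we return the cheapest of their covers.
By Lemma~\ref{lem:balanced}, its cost is at most $(\sqrt2+\sqrt\alpha)^2\OPT$.

Each round makes at most $m+2$ local calls.
It remains to check that the numbers have polynomial size.
Each $a_S$ is a sum of at most $n^2$ edge costs.
Each $\Delta$ equals either $(\lambda\sum_{S\in\R}1/a_S)^{-1}$, or the slack of an edge in \eqref{eq:packing}, or half that slack.
A step thus multiplies a common denominator of the costs and the values $y_S$ by an integer whose length is polynomial in the input size.
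Since a run has at most $2n$ steps, all growth values and balances have polynomial size.
\end{proof}

The quality of the local trees is used only in Lemma~\ref{lem:trees}.
For a randomized local algorithm, the guarantee of Theorem~\ref{thm:framework} therefore holds whenever all $\O(nm)$ calls return $\alpha$-approximate trees.

\section{Applications}\label{sec:applications}
The reductions in this section are those of \citet{ZX26}; we include them for completeness.
In all three problems, feasibility of a set is easy to test and is preserved under disjoint unions.

\subsection{Generalized Point-to-Point Connection and Multiroot Quota Tree}
\begin{theorem}\label{thm:quota}
For rational $\alpha\geq1$, an $\alpha$-approximation for rooted quota tree yields $(\sqrt2+\sqrt\alpha)^2$-approximations for the GP2P and the MRQT.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:framework}, it suffices to express a local instance with deficient class $A$ as a quota-tree instance on its classes, with root $A$ and costs $c_\P$.
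For the GP2P, every class other than $A$ has nonnegative total charge, which serves as its prize.
The root has prize zero, and the quota is minus the charge of $A$.
For the MRQT, each class keeps its total prize, and the quota is the largest quota of a root in $A$.
Roots in other classes impose no condition, because their own classes already meet their quotas.
In both cases, a tree meets the quota exactly when the union of its classes is feasible.
\end{proof}

The $(2+\varepsilon)$-approximation for rooted quota tree of \citet{FSS25} recovers the ratio $8+\varepsilon$ of \citet{ZX26}, also for the special case of multiroot $k$-MST.
With the $2$-approximation of \citet{GHKS23}, the ratio becomes $8$.

\subsection{Multiroot Covering Steiner}
\begin{theorem}[\citealp{ZX26}]\label{thm:covering-steiner}
There is a randomized algorithm for multiroot covering Steiner that attains ratio $\O(\rho)$ with high probability.
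\end{theorem}
\begin{proof}
In a local instance, only the roots in the deficient class $A$ have unmet requirements.
Attach to each class one zero-cost leaf for each of its vertices, and let the groups consist of the corresponding leaves.
For each group, keep the largest requirement of a root in $A$.
This is an equivalent covering Steiner instance with the single root $A$.
We apply the algorithm of \citet{GS06} repeatedly and keep the cheapest valid tree, or a spanning tree of the classes if none is found.
With polynomially many repetitions, all $\O(nm)$ local calls have ratio $\O(\rho)$ with high probability, and Theorem~\ref{thm:framework} applies.
\end{proof}

\end{document}
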